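\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
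\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Character expansion on the topologically unipotent set]{Character expansion for mod-$\ell$ representations on the whole topologically unipotent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over any non-archimedean local field of very large residual characteristic $p$, and $\pi$ an irreducible admissible representation of depth $r$ over an algebraically closed field of characteristic $\neq p$. Tsai gave an expansion, with rational coefficients, for the multiplicities in $\pi$ of degenerate Moy-Prasad types of level $s>r$. We give one for the multiplicities of all irreducible representations of all open pro-$p$ subgroups. At levels $s>\min\{r/p,\,v(p)/(p-1)\}$ it becomes a Kirillov formula, whose terms are orbital integrals with a common semisimple part, and we show that this bound is sharp.
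\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-archimedean local field of arbitrary characteristic, with normalized valuation $v$ and residue field of order $q$ and characteristic $p$. We fix a connected reductive $F$-group $\bG$, put $G=\bG(F)$, and identify $\fg=\Lie G$ with its dual. The prime $p$ is taken very large in terms of the absolute rank of $\bG$ (see \S\ref{sec:conv}), but the ramification of $F$ is unrestricted. Representations have coefficients in an algebraically closed field $C$ of characteristic $\ell\neq p$, where $\ell=0$ is allowed. We identify the $p$-power roots of unity of $C$ with those of $\C$, and fix an additive character $\psi$ of $F$ whose conductor is the maximal ideal.

For $x$ in the building $\cB(G)$ we have the Moy-Prasad groups and lattices $G_{x\ge s}$, $G_{x>s}$, $\fg_{x\ge s}$, $\fg_{x>s}$. Omitting $x$ means taking the union over all $x$, so that $G_{>0}$ is the set of topologically unipotent elements. For $s>0$, an element $X\in\fg_{x\ge -s}$ defines a character $\psi_X$ of $G_{x\ge s}/G_{x>s}$, a {\bf Moy-Prasad type of level $s$}. The type and its coset $X+\fg_{x>-s}$ are {\bf degenerate} if the coset meets the nilpotent cone. Write $\mu_{\cO}$ for the Liouville measure on an orbit $\cO\subset\fg$, and $\Nil(G)$ for the set of nilpotent orbits. Tsai \cite[Theorem 1]{Tsa25b} proved the following form of the Harish-Chandra--Howe local character expansion \cite{HC99}. An irreducible admissible $C$-representation $\pi$ determines rational numbers $c^{\mathrm{nil}}_{\cO}(\pi)$ such that
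\begin{equation}\label{eq:Tsai}
\dim_C\Hom_{G_{x\ge s}}(\psi_X,\pi)=\sum_{\cO\in\Nil(G)}c^{\mathrm{nil}}_{\cO}(\pi)\,\mu_{\cO}(X+\fg_{x>-s})
\end{equation}
whenever $s>\depth(\pi)$ and $\psi_X$ is degenerate.

Our aim is an expansion with no condition on the level and none on the type. The Brauer characters of the restrictions of $\pi$ to open pro-$p$ subgroups glue to an invariant complex generalized function $\Theta_\pi$ on $G_{>0}$ \cite[\S1]{Tsa25a}. For an irreducible smooth $C$-representation $\rho$ of such a subgroup $J$, let $e_\rho$ be the probability Haar measure of $J$ times the complex conjugate of the Brauer character of $\rho$. Then $\Theta_\pi(e_\rho)=\dim_C\Hom_J(\rho,\pi)$, so the problem is to expand $\Theta_\pi$ on all of $G_{>0}$.

In general there is no exponential map on $\fg_{>0}$. We use instead a logarithm truncated below degree $p$, which is an equivariant bijection $\lambda:G_{>0}\to\fg_{>0}$ (\S\ref{sec:conv}). Characters of tori need not become additive under $\lambda$, and the following operation accounts for this. Let $M\subset G$ be a twisted Levi subgroup, and $\theta$ a character of $M$ that is $G$-generic of depth $u>0$, represented by a central element $\Gamma$ of $\fm=\Lie M$. Let $\Theta$ be a linear combination of Fourier transforms $\hat\mu_{\cO}\circ\lambda$ of $M$-orbits $\cO\subset\fm_{>-u}$. We shall see that on $M_{>0}$ one can write $\theta\cdot\Theta=\sum_ja_j\,\hat\mu_{\cO_j}\circ\lambda$ with finitely many $M$-orbits $\cO_j\subset\Gamma+\fm_{>-u}$, and that
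\begin{equation}\label{eq:Itheta}
I_\theta(\Theta):=\sum_ja_j\,\hat\mu_{\Ad(G)\cO_j}\circ\lambda
\end{equation}
is a well-defined generalized function on $G_{>0}$.

A {\bf datum} $\Sigma$ consists of twisted Levi subgroups $G^0\subseteq G^1\subseteq\dots\subseteq G^d=G$, with $d\ge0$, and of $G^{i+1}$-generic characters $\theta_i$ of $G^i$ ($0\le i<d$) of depths $0<u_0<\dots<u_{d-1}$. We put
\[
\theta_\Sigma:=\prod_i\theta_i|_{G^0_{>0}},\qquad
\Theta_{\Sigma,\cO}:=I_{\theta_{d-1}}\cdots I_{\theta_0}(\hat\mu_{\cO}\circ\lambda)\quad\text{for }\cO\in\Nil(G^0).
\]
No representation enters the definition of $\Theta_{\Sigma,\cO}$, and neither does $C$.

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible admissible $C$-representation of $G$ of depth $r$. There are a datum $\Sigma$ with all $u_i\le r$ and constants $c_{\cO}(\pi)\in\Q$ such that
\begin{equation}\label{eq:main}
\Theta_\pi=\sum_{\cO\in\Nil(G^0)}c_{\cO}(\pi)\,\Theta_{\Sigma,\cO}\qquad\text{on all of }G_{>0}.
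\end{equation}
In particular $\dim_C\Hom_J(\rho,\pi)=\sum_{\cO}c_{\cO}(\pi)\,\Theta_{\Sigma,\cO}(e_\rho)$ for every open pro-$p$ subgroup $J\subset G$ and every irreducible smooth $C$-representation $\rho$ of $J$.

The triple $(G^0,\theta_\Sigma,(c_{\cO}(\pi))_{\cO})$ is determined by $\pi$ up to $G$-conjugacy. The denominators of the $c_{\cO}(\pi)$ are bounded in terms of $G$ alone.
\end{theorem}

Put $\sigma:=v(p)/(p-1)$, so that $\sigma=\infty$ in positive characteristic. At levels above $\min\{r/p,\sigma\}$, each term of \eqref{eq:main} is given by one orbit.

\begin{theorem}\label{thm:orbit}
Keep the notation of Theorem \ref{thm:main}.
\begin{enumerate}
\item There is a semisimple $\Gamma\in\fg$ with centralizer $G^0$ such that
\[
\Theta_\pi=\sum_{\cO\in\Nil(G^0)}c_{\cO}(\pi)\,\hat\mu_{\Ad(G)(\Gamma+\cO)}\circ\lambda\qquad\text{on }G_{>r/p}.
\]
\item If $\mathrm{char}(F)=0$, the same formula holds with $\log$ in place of $\lambda$, and possibly another such $\Gamma$, on $G_{>\sigma}$. This set is the image of the whole domain of convergence of the exponential map.
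\end{enumerate}
\end{theorem}

Both $r/p$ and $\sigma$ are sharp, whichever substitute for the logarithm is used; Proposition \ref{prop:sharp} is the precise statement. In particular, in positive characteristic there is in general no fixed $G_{\ge s}$ on which all $\pi$ have an expansion with a single semisimple part. This is why Theorem \ref{thm:main} needs the operators $I_\theta$. Equation \eqref{eq:Tsai} is recovered in Remark \ref{rmk:Tsai}. We do not remove the assumption that $p$ is large, and Remark \ref{rmk:p} shows that some assumption is necessary.

\begin{remark}
Expansions of the shape in Theorem \ref{thm:orbit} are the $\Gamma$-asymptotic expansions of Kim and Murnaghan \cite{KM03,KM06}; see also \cite[\S9]{Ki07}. We claim nothing new in their setting, where $C=\C$, $\mathrm{char}(F)=0$ and the exponential converges on all of $\fg_{>0}$. The last condition bounds the ramification of $F$ in terms of $p$. Also for $C=\C$, Spice \cite{Spi18,Spi21} computes such expansions explicitly around general semisimple points, by a recursion along Yu's construction. The present contribution is one expansion on all of $G_{>0}$ for every $F$ and $C$, together with the sharp range of the orbit formula.

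The main input is DeBacker's homogeneity theorem \cite{De02a}. Data, inflation of characters and the intertwining argument come from Yu \cite{Yu01}, and descent at good elements from \cite{Ad98,KM03}. Rationality is obtained by the triangularity argument of \cite{Tsa25b}. The exhaustion theorems \cite{Ki07,Fi22} are not used.
\end{remark}

\section{Hypotheses and conventions}\label{sec:conv}

Except in Remark \ref{rmk:p}, we assume the following for $\bG$ and its twisted Levi subgroups.
\begin{enumerate}[label=(H\arabic*)]
\item $p>\rank_{\bar F}\bG+1$, $p$ is prime to the order of the absolute Weyl group, and the Killing form of the split adjoint group is non-degenerate modulo $p$.
\item There is an invariant symmetric form $\langle\,,\rangle$ on $\fg$ with $\fg_{x\ge t}^\perp=\fg_{x>-t}$ for all $x$ and $t$ \cite[Proposition 4.1]{AR00}. Here $\fj^\perp$ is the annihilator of $\fj$ under $\psi\langle\,,\rangle$.
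\item The hypotheses of \cite[\S2.2]{De02a} and \cite[\S4.2]{De02b} hold, and nilpotent orbital integrals converge \cite{Mc04}.
\end{enumerate}
They all hold once $p$ exceeds a bound depending only on $\rank_{\bar F}\bG$. By (H1), every torus below splits over a Galois extension of degree prime to $p$, and the centralizer of a semisimple element of $\fg$ is a (connected) twisted Levi subgroup.

Buildings are extended buildings. For a twisted Levi subgroup $M$, let $\fz_M$ be the center of $\fm$ and $\fv$ the orthogonal complement of $\fm$. We view $\cB(M)$ inside $\cB(G)$, so that $\fg_{x\ge t}=\fm_{x\ge t}\oplus\fv_{x\ge t}$ for $x\in\cB(M)$.

\subsection*{Depth}
We recall some facts from \cite[\S3]{AD02} and \cite[\S2]{AD04}. The sets $\fg_{\ge t}$ and $\fg_{>t}$ are open and closed. The depth $\sup\{t\mid X\in\fg_{\ge t}\}$ of $X$ equals $\min_\chi v(d\chi(X_{\mathrm{ss}}))$, where $\chi$ runs over the characters of a maximal torus whose Lie algebra contains the semisimple part $X_{\mathrm{ss}}$. So depth is the same in $\fm$ as in $\fg$, and there is an integer $e\ge1$ such that all finite depths lie in $\frac1e\Z$. For $X\in\fg_{x\ge t}$, the coset $X+\fg_{x>t}$ is degenerate if and only if $X\in\fg_{>t}$.

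An element $\Gamma\in\fz_M$ is {\bf $G$-generic of depth $t$} if it has depth $t$ and all eigenvalues of $\ad\Gamma$ on $\fv$ have valuation $t$. We allow $M=G$. Every $X$ of finite depth $t$ lies in $\Gamma+\fm_{>t}$ for some such pair $(M,\Gamma)$. This is the existence of good elements \cite[\S5]{AR00}, \cite{Fi21}, applied to $X_{\mathrm{ss}}$.

\subsection*{The truncated logarithm}
We combine the quasi-logarithms of \cite[Appendix C]{BKV16} with the truncation familiar from Lazard's correspondence \cite{La54}. Let $L(z)=\sum_{1\le n<p}(-1)^{n-1}(z-1)^n/n$. Work first with the split form of $\bG$ over $\Z_{(p)}$. Its Lie algebra is $\fg_{\mathrm{ad}}\oplus\fg_{\mathrm{ab}}$, the sum of those of the adjoint group and of the abelianization. Let $\mathrm{pr}:\operatorname{End}(\fg_{\mathrm{ad}})\to\fg_{\mathrm{ad}}$ be the orthogonal projection for the trace form. Let $\Delta$ be the image of the Galois group in the automorphism group of the based root datum, and let $(\chi_i)$, $(\chi_i^\vee)$ be dual bases of characters and cocharacters of the abelianization. Define
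\[
\lambda(g):=\mathrm{pr}\big(L(\Ad g)\big)+\frac1{|\Delta|}\sum_{\delta\in\Delta}\sum_iL\big((\delta\chi_i)(g)\big)\,\delta\chi_i^\vee .
\]
By (H1) this is a morphism over $\Z_{(p)}$. It commutes with inner automorphisms and with $\Delta$, so it descends to an equivariant $F$-morphism $\lambda:\bG\to\Lie\bG$. If $L$ is replaced by the full series, the formula gives the formal logarithm over $\Q$. Thus $\lambda$ and $\log$ agree in degrees $<p$, and $\lambda$ has a formal inverse over $\Z_{(p)}$.

Call a power series {\bf integral} if it comes in this way from an equivariant series over $\Z_{(p)}$. Examples are the group law $Y*Z:=\lambda(\lambda^{-1}Y\cdot\lambda^{-1}Z)$ and the series $\Ad(\lambda^{-1}Z)X$. Take a complete valued field with value group $\R$ containing a tame splitting field of $\bG$. Over it, any given $x$ is conjugate under the adjoint group to the hyperspecial point defined by the split form. By tame descent, $G_{x\ge s}$ ($s>0$) and $\fg_{x\ge s}$ consist of the $F$-points of the corresponding congruence subgroup and submodule. Consequently:
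\begin{quote}
a term of multidegree $(n_1,\dots,n_k)$ of an integral series maps $\prod_i\fg_{x\ge s_i}$ into $\fg_{x\ge\sum n_is_i}$.
\end{quote}
For the same reason $\lambda$ maps $G_{x\ge s}$ bijectively onto $\fg_{x\ge s}$ for $s>0$, and induces the Moy-Prasad isomorphism. The inverse is given by one series for all $x$, so $\lambda:G_{>0}\to\fg_{>0}$ is bijective. For $w,b>0$ we obtain
\begin{align}
Y*Z&\in Y+Z+\fg_{x>w}&&(Y\in\fg_{x>0},\ Z\in\fg_{x\ge w}),\label{eq:law}\\
\Ad(\lambda^{-1}Z)X&\in X+[Z,X]+\fg_{x\ge t+2b}&&(X\in\fg_{x\ge t},\ Z\in\fg_{x\ge b}).\label{eq:Ad}
\end{align}
By \eqref{eq:law}, $\lambda$ matches the cosets of $G_{x\ge w}$ in $G_{x>0}$ with those of $\fg_{x\ge w}$, and hence matches Haar measures. {\it From now on we identify $G_{>0}$ with $\fg_{>0}$ through $\lambda$.}

The zero weight space of the connected center of $\bM$ is $\fm$, and the other weight spaces make up $\fv$. So $\lambda$ maps $\bM$ to $\Lie\bM$. This restriction has the properties above, and we use it as the truncated logarithm of $M$. The same consideration of weights gives:
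\begin{enumerate}[label=(W)]
\item\label{W} If each variable of an equivariant $\fg$-valued series is written as $Y+W$ with $Y\in\fm$ and $W\in\fv$, then the terms of degree $0$ in the $W$'s lie in $\fm$, and those of degree $1$ lie in $\fv$.
\end{enumerate}

Let $A$ be the group of $F$-points of the torus $\bM/\bM_{\mathrm{der}}$, with truncated logarithm $\lambda_A$. The dual of $\fa=\Lie A$ is $\fz_M$. Comparing with $\log$ over $\Q$, we find:
\begin{enumerate}[label=(A)]
\item\label{A} In the coordinates $\lambda$ and $\lambda_A$, the group law of $A$ and the map $M\to A$ are linear up to integral terms of degree $\ge p$.
\end{enumerate}
By a character $\theta$ of $M$ we always mean a smooth complex character of $A$, pulled back to $M$, and its depth is measured on $A$. It is {\bf $G$-generic of depth $u>0$, represented by $\Gamma$}, if $\Gamma$ is $G$-generic of depth $-u$ and $\theta=\psi\langle\Gamma,\lambda_A(\cdot)\rangle$ on $A_{\ge u}$. Then $\theta=\psi_\Gamma$ on $M_{x\ge u}$ for all $x\in\cB(M)$.

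\subsection*{Fourier transforms}
For $\Omega\subset\fg$ open, $\cH(\Omega)$ is the space of compactly supported complex measures on $\Omega$ with locally constant density. A generalized function on $\Omega$ is a linear form on $\cH(\Omega)$. We put $\hat\xi(X)=\int\psi\langle X,Y\rangle\,d\xi(Y)$ for $\xi\in\cH(\fg)$, and $\hat T(\xi)=T(\hat\xi)$ for a distribution $T$. The value of $T$ on the characteristic function of a set $E$ is written $T(E)$.

The measure $\mu_{\cO}$ is given at $X\in\cO$ by the measure on $\fg/\fg_X$ that is self-dual for $\psi\langle X,[\cdot,\cdot]\rangle$, as in \cite[I.8]{MW87}. For nilpotent $\cO$ it takes rational values on compact open sets \cite[Appendix A]{Tsa25a}.

We use \cite[Theorem 2.1.5(1),(3)]{De02a} in the following form. Let $s>0$ and let $T$ be an invariant distribution on $\fg$.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Suppose $T(X+\fg_{x>-s})=0$ whenever $X\in\fg_{x\ge-s}$, and also whenever $X\in\fg_{x\ge-w}\setminus\fg_{>-w}$ for some $w>s$. Then $T(X+\fg_{x>-s})=0$ for all $x$ and $X$; equivalently, $\hat T=0$ on $\fg_{\ge s}$.
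\item\label{D2} If $T$ is supported on $\fg_{>-s}$, then on $\fg_{\ge s}$ its transform $\hat T$ is a linear combination of the $\hat\mu_{\cO}$ with $\cO\in\Nil(G)$.
\end{enumerate}

\section{Some elementary Fourier analysis}\label{sec:Fourier}

Let $0<s\le u$, and let $\Theta$ be an invariant generalized function on $G_{\ge s}$.

\begin{definition}
A {\bf type of level $u$} is a triple $(x,J,\chi)$, where $G_{x\ge u}\subset J\subset G_{x\ge s}$ is a subgroup and $\chi$ is a character of $J$ trivial on $G_{x>u}$. It {\bf occurs} in $\Theta$ if $\Theta(\xi)\ne0$ for some $\xi\in\cH(G_{x\ge s})$ whose density transforms by $\chi^{-1}$ under right translation by $J$. Two types {\bf intertwine} if, for some $g\in G$, we have $\chi_1={}^g\chi_2$ on $J_1\cap{}^gJ_2$.
\end{definition}

A type of level $u$ is also a type of every larger level. By \eqref{eq:law}, the transformation rule for a Moy-Prasad type $(x,G_{x\ge w},\psi_X)$ says exactly that $\hat\xi$ is supported on $X+\fg_{x>-w}$. We also note that for lattices $\fj_1,\fj_2$,
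\begin{equation}\label{eq:meet}
\psi\langle X_1,\cdot\rangle=\psi\langle X_2,\cdot\rangle\text{ on }\fj_1\cap\fj_2
\iff(X_1+\fj_1^\perp)\cap(X_2+\fj_2^\perp)\neq\emptyset .
\end{equation}
So the cosets of two intertwining Moy-Prasad types meet a common orbit.

Call $\cW\subset\fg_{\ge-u}$ {\bf $u$-saturated} if it is open, closed and invariant, and contains the coset of every Moy-Prasad type of level $u$ that it meets. Examples are $\fg_{\ge-u}$ and $\fg_{>-u}$. Let $\cD_s(\cW)$ be the space of restrictions to $G_{\ge s}$ of the $\hat T$, for $T$ invariant and supported on $\cW$.

\begin{lemma}\label{lem:support}
Let $\cW$ be $u$-saturated.
\begin{enumerate}
\item $\Theta\in\cD_s(\cW)$ if and only if the Moy-Prasad types of level $>u$ occurring in $\Theta$ are degenerate, and those of level $u$ have their cosets in $\cW$.
\item Let $T$ be invariant and supported on $\cW$. Then $\hat T=0$ on $G_{\ge s}$ if and only if $T(X+\fg_{x>-s})=0$ for all $x$ and all $X\in\cW\cap\fg_{x\ge-u}$.
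\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows directly from \ref{D1}. In (1), the coset of a type occurring in $\hat T$ meets the support of $T$, which gives necessity. For sufficiency, extend $\Theta$ by zero and write it as $\hat T$. Let $T'$ be the part of $T$ on $\fg\setminus\cW$, and consider a coset $X+\fg_{x>-s}$ as in \ref{D1}. If it is not contained in $\cW$, then it lies in the coset of a Moy-Prasad type of level $\ge u$ which misses $\cW$ and does not occur. So $T'$ vanishes on it in either case, and $\hat T'=0$ on $G_{\ge s}$.
\end{proof}

\begin{definition}
$\Theta$ is {\bf $u$-primary} if $\Theta\in\cD_s(\fg_{\ge-u})$ and any two types of level $u$ occurring in $\Theta$ intertwine.
\end{definition}

This is the only consequence of irreducibility that we need, and it can be passed down to twisted Levi subgroups. Let $\Gamma\in\fz_M$ be $G$-generic of depth $-u$, and put
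\[
\cV:=\Gamma+\fm_{>-u},\qquad\cU:=\Ad(G)\cV,\qquad a:=\frac{u-s}2,\qquad h:=\frac{u+s}2 .
\]
As a central translate of $\fm_{>-u}$, the set $\cV$ is $u$-saturated in $\fm$, and $\cD_s(\cV)$ is understood for the group $M$. For $x\in\cB(M)$ and $\xi\in\cH(M_{x\ge s})$, let $\tilde\xi\in\cH(G_{x\ge s})$ be the product of $\xi$ with the probability Haar measure of $\fv_{x\ge h}$. For a type $(x,J,\chi)$ of level $u$ for $M$, put
\[
\tilde J:=J+\fv_{x\ge h},\qquad\tilde\chi(Y+W):=\chi(Y)\quad(Y\in J,\ W\in\fv_{x\ge h}).
\]

\begin{proposition}\label{prop:main}
With this notation the following hold.
\begin{enumerate}
\item $\cU$ is $u$-saturated. Two sets of this form are disjoint unless the corresponding pairs $(M,\cV)$ are conjugate.
\item There is a linear bijection $S\mapsto S^G$, independent of $s$, from $M$-invariant distributions on $\cV$ to $G$-invariant distributions on $\cU$. It sends $\mu_{\cO}$ to $\mu_{\Ad(G)\cO}$, and the rule $\hat S\mapsto\widehat{S^G}$ gives a well-defined bijection $I:\cD_s(\cV)\to\cD_s(\cU)$.
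\item For $\Theta\in\cD_s(\cV)$, the image $I\Theta$ is the unique element of $\cD_s(\cU)$ such that
\begin{equation}\label{eq:kappa}
I\Theta(\tilde\xi)=\kappa_x\,\Theta(\xi),\qquad\kappa_x:=[\fv_{x>a}:\fv_{x\ge h}]^{1/2}\in q^{\Z_{\ge0}},
\end{equation}
for all $x\in\cB(M)$ and all $\xi\in\cH(M_{x\ge s})$ with $\hat\xi$ supported on $\cV\cap\fm_{x\ge-u}$.
\item $(x,\tilde J,\tilde\chi)$ is a type of level $u$ for $G$. If $I\Theta$ is $u$-primary for $G$, then $\Theta$ is $u$-primary for $M$.
\end{enumerate}
\end{proposition}

We prove Proposition \ref{prop:main} in \S\ref{sec:main} and assume it for the rest of this section. Every generic $\Gamma$ of depth $-u$ represents some $\theta$, since a character of $A_{\ge u}/A_{>u}$ extends to $A$. A type $\chi$ occurs in $\Theta$ if and only if $\theta\chi$ occurs in $\theta\Theta$. By Lemma \ref{lem:support}(1), multiplication by $\theta$ is therefore a bijection $\cD_s(\fm_{>-u})\to\cD_s(\cV)$. It and its inverse preserve the property of being $u$-primary. We obtain a bijection
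\[
I_\theta:\cD_s(\fm_{>-u})\longrightarrow\cD_s(\cU),\qquad I_\theta\Theta:=I(\theta\Theta).
\]

For the rest of this section take $s=\eps$, where $0<\eps<1/e$, so that $G_{\ge\eps}=G_{>0}$. Let $U:=\{\eps\}\cup\frac1e\Z_{>0}$. We have $\fg_{\ge-\eps}=\fg_{>-\eps}$, and $\fg_{>-u}=\fg_{\ge-u'}$ if $u'$ is the predecessor of $u$ in $U$. The next corollary shows that $I_\theta$ is the operator \eqref{eq:Itheta}.

\begin{corollary}
For $u\in U$, each of $\cD_\eps(\fg_{\ge-u})$, $\cD_\eps(\cV)$ and $\cD_\eps(\cU)$ is spanned by the $\hat\mu_{\cO}$, for orbits $\cO$ in the indicated set.
\end{corollary}

\begin{proof}
We use induction on $u$, for all twisted Levi subgroups at once, starting from \ref{D2}. The claim for $\fm_{>-u}$ gives the claim for $\cV$ by translation, and then for $\cU$ by Proposition \ref{prop:main}(2). Finally $\fg_{\ge-u}$ is compact modulo conjugation, so it is the disjoint union of $\fg_{>-u}$ and finitely many sets $\cU$. The same induction shows that all these orbital integrals converge.
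\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Existence.} We claim that for $u\in U$, any $u$-primary $\Theta$ is a linear combination of the $\Theta_{\Sigma,\cO}$ for a single datum $\Sigma$ with depths $\le u$. We argue by induction on $u$, for all twisted Levi subgroups at once. For $u=\eps$ this is \ref{D2}, with $d=0$.

Let $u'$ be the predecessor of $u$. If all occurring Moy-Prasad types of level $u$ are degenerate, then $\Theta\in\cD_\eps(\fg_{>-u})$ by Lemma \ref{lem:support}, so $\Theta$ is $u'$-primary and we are done. Otherwise the coset of one of them lies in some $\cU$. The others intertwine with it, so their cosets meet $\cU$ and hence lie in $\cU$. Thus $\Theta\in\cD_\eps(\cU)$, and $\Theta=I_\theta\Theta'$ with $\Theta'\in\cD_\eps(\fm_{>-u})$. By Proposition \ref{prop:main}(4), $\Theta'$ is $u$-primary, and hence $u'$-primary. Appending $\theta$ to a datum for $\Theta'$ proves the claim.

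Now consider $\Theta_\pi$. A type occurring in it is contained in the lift of $\pi|_{G_{x\ge\eps}}$ to characteristic zero, hence in $\pi$. If $\pi$ contains $\chi_1$ and $\chi_2$, then by irreducibility some translate of a $\chi_2$-vector has non-zero $\chi_1$-component, so the two types intertwine. For some $y$, $\pi$ contains the trivial character of $G_{y\ge w}$ for every $w>r$. By \eqref{eq:meet}, the coset of an occurring Moy-Prasad type of level $w>r$ therefore meets $\fg_{>-w}$, and is degenerate. So $\Theta_\pi$ is $\max(r,\eps)$-primary. It is then $u$-primary for the largest $u\in U$ with $u\le\max(r,\eps)$, and the claim gives \eqref{eq:main} with complex coefficients.

{\it Rationality.} For each $\cO'\in\Nil(G^0)$ there is a degenerate Moy-Prasad type of level $\eps$ for $G^0$, with coset $E_{\cO'}$, such that $\cO'$ is the smallest nilpotent orbit meeting $E_{\cO'}$; see \cite[\S5]{De02b} and \cite[\S3]{Tsa25b}. The matrix $(\mu_{\cO}(E_{\cO'}))$ is then rational, triangular and invertible.

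Multiply this type by $\theta_0$ and apply $\chi\mapsto\tilde\chi$, then multiply by $\theta_1$ and apply $\chi\mapsto\tilde\chi$ again, and so on. The result is a type $(J_{\cO'},\chi_{\cO'})$ for $G$. At step $i$ the incoming type has level $<u_i$, so its product with $\theta_i$ agrees with $\theta_i$ on $G^i_{x\ge u_i}$. Hence \eqref{eq:kappa} applies at each step, and
\begin{equation}\label{eq:coef}
\dim_C\Hom_{J_{\cO'}}(\chi_{\cO'},\pi)=\kappa_{\cO'}\sum_{\cO\in\Nil(G^0)}c_{\cO}(\pi)\,\mu_{\cO}(E_{\cO'}),
\end{equation}
where $\kappa_{\cO'}$ is a product of factors $\kappa_x$. Since $h-a=\eps<1$, it divides $q^{\dim\bG}$. Solving \eqref{eq:coef} shows that the $c_{\cO}(\pi)$ are rational and are determined by $\pi$ and $\Sigma$. Their denominators are bounded because there are finitely many conjugacy classes of twisted Levi subgroups.

{\it Uniqueness.} We first treat twists. Let $\eta$ be a character of $G$ of depth $\le u$, and suppose that $\theta$ and $\eta\theta$ are both generic of depth $u$. The latter follows from the former if $M\ne G$. Then
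\[
\eta\cdot I_\theta\Theta=I_{\eta\theta}\Theta .
\]
Indeed, both sides lie in the same space $\cD_\eps(\cU')$ by Lemma \ref{lem:support}(1). The series expressing the abelianization map of $G$ at $Y+W$ has no term linear in $W$, as in \ref{W}. Since $2h>u$, we get $\eta(Y+W)=\eta(Y)$ on $\fm_{x\ge\eps}\oplus\fv_{x\ge h}$. So $\eta\tilde\xi=\widetilde{\eta\xi}$, and Proposition \ref{prop:main}(3) gives the identity.

It follows that for any $\eta$ and $\Sigma$ there is a datum $\Sigma_\eta$ with the same $G^0$, with $\theta_{\Sigma_\eta}=\eta\theta_\Sigma$, and with $\Theta_{\Sigma_\eta,\cO}=\eta\Theta_{\Sigma,\cO}$ for all $\cO$. If $\eta$ has depth $0$, keep $\Sigma$. If its depth is positive and exceeds all $u_i$, append it as a new step. Otherwise replace $\theta_{d-1}$ by $\eta\theta_{d-1}$. If this lowers the depth, then $G^{d-1}=G$, and we apply induction on $d$ to $\eta\theta_{d-1}$ and the shorter datum. The depths of $\Sigma_\eta$ are at most the maximum of those of $\eta$ and $\Sigma$.

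Now suppose that a non-zero $\Theta$ has expansions for two data, and argue by induction on the largest depth involved. If $d=0$, no non-degenerate Moy-Prasad type occurs in $\Theta$. If $d>0$, then by Lemma \ref{lem:support} the largest level at which one occurs is $u_{d-1}$, and at that level its coset lies in $\cU$. So either both data have $d=0$, and the coefficients agree by the invertibility of $(\mu_{\cO}(E_{\cO'}))$, or after conjugation their last steps have the same $(u,M,\cV)$. In the second case the last characters are $\theta$ and $\theta\eta$, where $\eta$ is a character of $M$ of depth $<u$. Writing $\Theta=I_\theta\Theta_1=I_{\theta\eta}\Theta_2$, we get $\Theta_1=\eta\Theta_2$. By the previous paragraph this is an equality of two expansions on $M$ with depths $<u$, and the induction hypothesis applies.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:main}

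Put $t=-u$, so that
\[
t+a=-h,\qquad t+2a=-s,\qquad a+h=u,\qquad a+s=h .
\]
For $x\in\cB(M)$ and $b\ge0$, let $K_{x,b}\subset G_{x>0}$ be the closed subgroup generated by $\lambda^{-1}(\fv_{x>b})$. The next lemma is a variant of results in \cite[\S2.3]{Ad98}, \cite[\S8]{Yu01} and \cite[\S2]{KM03}. We prove it because we need this form, in any characteristic.

\begin{lemma}\label{lem:slice}
\begin{enumerate}[label=(\alph*)]
\item If $\cV$ meets the set $\cV'$ of another generic pair $(M',\Gamma')$, then $M=M'$ and $\cV=\cV'$. If $\Ad(g)\cV$ meets $\cV$, then $g\in M$.
\item Let $x\in\cB(M)$, $X\in\cV\cap\fm_{x\ge t}$ and $b\ge0$. Every element of $X+\fv_{x>t+b}$ is $K_{x,b}$-conjugate to an element of $X+\fm_{x>t+2b}\subset\cV$.
\item If $y\in\cB(G)$ and $\cV$ meets $\fg_{y\ge t}$, then $y\in\cB(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An element $X\in\cV$ has depth $t$, and the eigenvalues of $\ad X$ have valuation $>t$ on $\fm$ and $t$ on $\fv$. So $X$ determines $\fm$, and hence $M$. If $X\in\cV'$ too, then $\Gamma-\Gamma'=(X_{\mathrm{ss}}-\Gamma')-(X_{\mathrm{ss}}-\Gamma)$ is a central element of $\fm$ of depth $>t$, whence $\cV=\cV'$.

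Applied to $\Gamma'=\Ad(g)\Gamma$, this shows that $g$ normalizes $M$ and preserves $\Gamma+(\fz_M\cap\fm_{>t})$. Its action on $\fz_M$ has finite order prime to $p$, by (H1). The average of $\Gamma$ under this action is then generic and fixed by $g$. Its centralizer is $M$, so $g\in M$.

(b) Consider $X+Y+W$ with $Y\in\fm_{x>t+2b}$ and $W\in\fv_{x\ge t+b'}$, where $b'>b$. On $\fv$, the operator $\ad(X+Y)$ shifts the filtration by at least $t$, and all its eigenvalues have valuation $t$. By the Cayley--Hamilton theorem its inverse shifts the filtration by at least $-t$. So $[Z,X+Y]=-W$ for some $Z\in\fv_{x\ge b'}$. By \eqref{eq:Ad}, $\Ad(\lambda^{-1}Z)$ moves $X+Y+W$ into $X+Y+\fg_{x\ge t+2b'}$. This is an element of the same form, with $b'$ doubled. Iterate and pass to the limit.

(c) After a tame extension we may assume that $M$ is a Levi factor of a parabolic subgroup $MN$. Write $y=n^{-1}x$ with $n\in N$ and $x\in\cB(M)$, and let $X\in\cV\cap\fg_{y\ge t}$. Then $\Ad(n)X\in\fg_{x\ge t}\cap(X+\fn)$, so $X\in\fm_{x\ge t}$ and $\Ad(n)X\in X+\fn_{x\ge t}$. Move $x$ slightly to $x'$ along a central cocharacter of $M$ that is positive on $\fn$. Then $\fm_{x'\ge t}=\fm_{x\ge t}$ and $\fn_{x\ge t}\subset\fv_{x'>t}$, and $G_{x'>0}$ fixes $x$. By (b) and (a), $kn\in M$ for some $k\in G_{x'>0}$. Hence $y=(kn)^{-1}x\in\cB(M)$.
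\end{proof}

\subsection*{Proof of (1)}
By Lemma \ref{lem:slice}(c), a coset of level $u$ meeting $\cU$ is conjugate to $X+\fg_{x>t}$ with $x\in\cB(M)$ and $X\in\cV\cap\fm_{x\ge t}$. It lies in $\cU$, by part (b) of the lemma with $b=0$ applied to each element of $X+\fm_{x>t}$. In particular $\cU$ is open. Disjointness is part (a). The sets $\cU$ thus partition the closed set $\fg_{\ge t}\setminus\fg_{>t}$ into open pieces, so each is closed.

\subsection*{Proof of (2) and (3)}
The map $G\times^M\cV\to\cU$ is bijective by Lemma \ref{lem:slice}(a), and its differential is invertible. Hence the invariant distributions on $\cU$ are exactly the
\[
S^G(f):=\int_{G/M}S\big(f\circ\Ad(g)|_{\cV}\big)\,dg,
\]
each for a unique $M$-invariant $S$. We take $dg$ to be the Liouville measure of $\Ad(G)\Gamma$. At $X\in\cV$, the symplectic form of $\Ad(G)X$ is the orthogonal sum of that of $\Ad(M)X$ and the form $\langle X,[\cdot,\cdot]\rangle$ on $\fv$. Since $|\det(\ad X|_{\fv})|$ is constant on $\cV$, we get $(\mu_{\cO})^G=\mu_{\Ad(G)\cO}$.

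Let $x\in\cB(M)$ and $X\in\cV\cap\fm_{x\ge t}$. Put
\[
E:=X+\fm_{x>-s},\qquad\tilde E:=E+\fv_{x>-h},
\]
and let $K$ be the stabilizer of $\tilde E$ in $G_{x>0}$. By \eqref{eq:Ad}, $K$ contains $K_{x,a}$. So $\tilde E=\Ad(K)E$ by Lemma \ref{lem:slice}(b). By Lemma \ref{lem:slice}(a), $\Ad(g)^{-1}\tilde E\cap\cV$ is empty unless $g\in KM$, and it equals $E$ for $g\in K$. Thus
\begin{equation}\label{eq:slice}
S^G(\tilde E)=\vol(KM/M)\cdot S(E).
\end{equation}

To find the constant, let $S$ be a Haar measure of $\fm$ restricted to $\cV$. Let $\nu$ be the measure on $\fv$ that is self-dual for $\psi\langle\Gamma,[\cdot,\cdot]\rangle$. By the change of variables formula, $S^G$ is the restriction to $\cU$ of the product of that Haar measure with $(\ad\Gamma)_*\nu$. Hence $\vol(KM/M)=\nu(\fv_{x>a})$. The symplectic dual of $\fv_{x>a}$ is $\fv_{x\ge h}$, so this volume is $\kappa_x$. It is an integral power of $q$ because the form is alternating.

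Each coset of $\fg_{x>-s}$ in $\tilde E$ has a $K$-conjugate that meets $E$, and so is conjugate to $X+\fg_{x>-s}$. By \eqref{eq:slice}, $S^G(X+\fg_{x>-s})$ is therefore a positive multiple of $S(X+\fm_{x>-s})$. Now apply Lemma \ref{lem:support}(2) to $M$ and to $G$, using Lemma \ref{lem:slice}(c). It shows that $\hat S=0$ on $M_{\ge s}$ if and only if $\widehat{S^G}=0$ on $G_{\ge s}$. This proves (2).

The measures $\xi$ in (3) are spanned by those for which $\hat\xi$ is the characteristic function of some $E$. The transform of $\tilde\xi$ is then the characteristic function of $\tilde E$, so \eqref{eq:kappa} is \eqref{eq:slice}. Uniqueness follows from (2) and Lemma \ref{lem:support}(2) for $M$.

\subsection*{Proof of (4)}
Let $P:=\fm_{x\ge s}\oplus\fv_{x\ge h}$. By \ref{W} and the inequality $2h>u$,
\[
(Y+W)*(Y'+W')\in Y*Y'+\fv_{x\ge h}+\fg_{x>u}
\]
for $Y+W$ and $Y'+W'$ in $P$. So $P$ is a subgroup of $G_{x\ge s}$, and the linear projection $P\to M_{x\ge s}/M_{x>u}$ is a group homomorphism. As $h\le u$, it follows that $(x,\tilde J,\tilde\chi)$ is a type of level $u$. For $Z\in\fv_{x>a}$, \eqref{eq:Ad} gives
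\[
\Ad(\lambda^{-1}Z)(Y+W)\in Y+W+[Z,Y]+\fg_{x>u},\qquad[Z,Y]\in\fv_{x>h}.
\]
So $K_{x,a}$ preserves $P$ and the projection, and therefore normalizes $(\tilde J,\tilde\chi)$.

Let $\Theta\in\cD_s(\cV)$ with $I\Theta$ being $u$-primary. For $i=1,2$, let $(x_i,J_i,\chi_i)$ be a type of level $u$ that occurs in $\Theta$ by means of the measure $\xi_i$. On $M_{x_i\ge u}$ we have $\chi_i=\psi_{X_i}$ for some $X_i\in\fm_{x_i\ge t}$, and $\hat\xi_i$ is supported on $X_i+\fm_{x_i>t}$. This coset meets $\cV$, so it lies in $\cV$. By \eqref{eq:kappa}, $I\Theta(\tilde\xi_i)\ne0$. Since the projection is a homomorphism, $\tilde\xi_i$ transforms by $\tilde\chi_i^{-1}$. So both $\tilde\chi_i$ occur in $I\Theta$, and some $g\in G$ intertwines them.

On the lattice $\fj_i:=\fm_{x_i\ge u}\oplus\fv_{x_i\ge h}\subset\tilde J_i$ we have $\tilde\chi_i=\psi\langle X_i,\cdot\rangle$. By \eqref{eq:meet}, $X_1+\fj_1^\perp$ meets $\Ad(g)(X_2+\fj_2^\perp)$. Now $\fj_i^\perp=\fm_{x_i>t}\oplus\fv_{x_i>t+a}$, so Lemma \ref{lem:slice}(b) gives $X_i+\fj_i^\perp\subset\Ad(K_{x_i,a})\cV$. By Lemma \ref{lem:slice}(a), $g=k_1mk_2$ with $k_i\in K_{x_i,a}$ and $m\in M$. Then $m$ also intertwines $\tilde\chi_1$ and $\tilde\chi_2$, and hence their restrictions $\chi_1$ and $\chi_2$. This finishes the proof of Proposition \ref{prop:main}, and with it that of Theorem \ref{thm:main}.\qed

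\section{Proof of Theorem \ref{thm:orbit}}

Fix $\Sigma$ and $\cO\in\Nil(G^0)$. Put $\Theta^0=\hat\mu_{\cO}$ and $\Theta^{i+1}=I_{\theta_i}\Theta^i$, so that $\Theta^d=\Theta_{\Sigma,\cO}$. Given elements $\Gamma_i$ representing the $\theta_i$, put $\cO^0=\cO$ and $\cO^{i+1}=\Ad(G^{i+1})(\Gamma_i+\cO^i)$. Then $\cO^i\subset\fg^i_{>-u_i}$ for $i<d$, and $\cO^d=\Ad(G)(\Gamma+\cO)$ with $\Gamma=\sum\Gamma_i$. A root of $G^{i+1}$ outside $G^i$ has valuation $-u_i$ at $\Gamma$, so the centralizer of $\Gamma$ is $G^0$. It remains to choose the $\Gamma_i$ suitably, independently of $\cO$.

\subsection*{Proof of (1)}
Apply \ref{A} to $M=G^i$. It shows that $\lambda_A$ induces a group isomorphism $A_{>u_i/p}/A_{>u_i}\cong\fa_{>u_i/p}/\fa_{>u_i}$. So we can choose $\Gamma_i$ with $\theta_i=\psi\langle\Gamma_i,\lambda_A(\cdot)\rangle$ on $A_{>u_i/p}$. By \ref{A} again, $\theta_i=\psi\langle\Gamma_i,\cdot\rangle$ on $G^i_{>u_i/p}$.

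Suppose that $\Theta^i=\hat\mu_{\cO^i}$ on $G^i_{>u_i/p}$. Then $\theta_i\Theta^i=\hat\mu_{\Gamma_i+\cO^i}$ on that set. Proposition \ref{prop:main}(2), applied to every $s\in(u_i/p,u_i]$, gives
\begin{equation}\label{eq:step}
\Theta^{i+1}=\hat\mu_{\cO^{i+1}}\quad\text{on }G^{i+1}_{>u_i/p}.
\end{equation}
The $u_i$ increase and are at most $r$, so (1) follows by induction.

\subsection*{Proof of (2)}
Let $\phi:=\log\circ\lambda^{-1}$. It is the identity plus a sum, over $m\ge p$, of $\frac1m$ times an integral series of order $\ge m$. Since $v(m)\le(m-1)\sigma$, its part of degree $n$ is integral up to a scalar of valuation $\ge-(n-1)\sigma$.

\begin{lemma}\label{lem:chart}
Let $s>\sigma$.
\begin{enumerate}[label=(\alph*)]
\item $\Theta\circ\phi=\Theta$ for all $\Theta\in\cD_s(\fg_{\ge-s})$.
\item For $u\ge s$, composition with $\phi$ preserves $\cD_s(\cV)$ and $\cD_s(\cU)$, and commutes with $I$.
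\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\ge s$, $Y\in\fg_{x\ge s}$ and $Z\in\fg_{x\ge w}$. A term of degree $n\ge2$ of $\phi(Y+Z)$ that involves $Z$ has level at least $w+(n-1)(s-\sigma)$. Hence
\[
\phi(Y+Z)\in\phi(Y)+Z+\fg_{x>w}.
\]
So $\phi$ is an isometry of the compact set $\fg_{x\ge s}$, necessarily bijective and measure preserving, and it is the identity modulo $\fg_{x>s}$. Moreover the same Moy-Prasad types occur in $\Theta$ and in $\Theta\circ\phi$. Lemma \ref{lem:support} now gives (a) and the first assertion of (b).

Next let $Y+W\in P=\fm_{x\ge s}\oplus\fv_{x\ge h}$. A term of degree $n$ of $\phi(Y+W)$ that is at least quadratic in $W$ has level at least
\[
2h+(n-2)s-(n-1)\sigma=u+(n-1)(s-\sigma)>u.
\]
With \ref{W} this gives $\phi(Y+W)\in\phi(Y)+\fv_{x\ge h}+\fg_{x>u}$. So $\phi(P)=P$, and $\phi_*\tilde\xi=\widetilde{\phi_*\xi}$ for the measures $\xi$ of Proposition \ref{prop:main}(3). The characterization of $I$ given there completes the proof.
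\end{proof}

Choose $s>\sigma$ so that $(\sigma,s]$ does not meet $\frac1e\Z$. Then $G^i_{\ge s}=G^i_{>\sigma}$ for all $i$. Let $j$ be the number of indices with $u_i\le\sigma$, and for $i<j$ choose $\Gamma_i$ as in part (1). By \eqref{eq:step} and Lemma \ref{lem:chart}(a),
\[
\Theta^j=\hat\mu_{\cO^j}=\hat\mu_{\cO^j}\circ\phi\quad\text{on }G^j_{\ge s}.
\]
For $i\ge j$ we have $u_i>s$. The logarithm commutes with $G^i\to A$ and is an isomorphism $A_{\ge s}\cong\fa_{\ge s}$. So we can choose $\Gamma_i$ with $\theta_i=\psi\langle\Gamma_i,\phi(\cdot)\rangle$ on $G^i_{\ge s}$. If $\Theta^i=\hat\mu_{\cO^i}\circ\phi$ on $G^i_{\ge s}$, then $\theta_i\Theta^i=\hat\mu_{\Gamma_i+\cO^i}\circ\phi$ there. Lemma \ref{lem:chart}(b) then gives $\Theta^{i+1}=\hat\mu_{\cO^{i+1}}\circ\phi$ on $G^{i+1}_{\ge s}$, and (2) follows by induction.\qed

\section{Additional remarks}

We show that the range in Theorem \ref{thm:orbit} cannot be enlarged by a better choice of logarithm. A {\bf chart on $G_{\ge s}$} is an equivariant bijection $\varphi:G_{\ge s}\to\fg_{\ge s}$ with $\varphi(1)=0$, such that
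\[
\varphi(gg')\in\varphi(g)+\lambda(g')+\fg_{x>w}\qquad(g\in G_{x\ge s},\ g'\in G_{x\ge w},\ w\ge s)
\]
for all $x$. This is the condition that makes Moy-Prasad types correspond to their cosets. It holds for $\lambda$, and for $\log$ when $s>\sigma$.

\begin{proposition}\label{prop:sharp}
Let $\bG\neq1$ be split, with $q$ larger than the number of roots. Let $s,r$ be positive integers with $s\le r/p$. Suppose that $s<\sigma$, or that $s=\sigma$ and $F$ contains a primitive $p$-th root of unity. Then for every chart $\varphi$ on $G_{\ge s}$ there is an irreducible complex representation $\pi$ of depth $r$ such that $\Theta_\pi|_{G_{\ge s}}$ is not a linear combination of $\hat\mu_{\cO}\circ\varphi$ over orbits $\cO$ with a common semisimple part.
\end{proposition}

\begin{proof}
Suppose that every such $\pi$ has such an expansion. Let $H$ be a split maximal torus, $\ft$ its Lie algebra and $W_H$ the Weyl group. Taking $H$-fixed points, $\varphi$ restricts to a $W_H$-equivariant isometry $H_{\ge s}\to\ft_{\ge s}$. The valuation of a root at a point is read off from the distance between that point and its reflection. So $\varphi$ preserves the absolute value of the Weyl discriminant.

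Let $\theta$ be a unitary character of $H$, generic of depth $r$ and represented by $\Gamma_0$. It is regular, so the associated principal series $\pi$ is irreducible. It has depth $r$ and contains $\psi_{\Gamma_0}$. Hence some orbit in its expansion meets $\Gamma_0+\ft_{>-r}$, and the expansion has one term, attached to a regular $\Gamma\in\Gamma_0+\ft_{>-r}$. The usual formulas for $\Theta_\pi$ and $\hat\mu_{\Ad(G)\Gamma}$ at split regular elements give a constant $c$ with
\[
\sum_{w\in W_H}\theta(wz)=c\sum_{w\in W_H}\psi\langle\Gamma,\varphi(wz)\rangle\qquad(z\in H_{\ge s}).
\]
The terms for distinct $w$ transform by distinct characters under $H_{\ge r}$. So $c=1$ and $\theta\circ\varphi^{-1}$ is additive.

More than half of the characters of $H_{\ge s}/H_{>r}$ are generic of depth $r$, so these generate its dual group. Therefore $\varphi$ induces an isomorphism of filtered groups $H_{\ge s}/H_{>r}\cong\ft_{\ge s}/\ft_{>r}$. On $\ft$, multiplication by $p$ sends depth $s$ to depth exactly $s+v(p)$. If $s<\sigma$, the $p$-th power map on $H$ sends depth $s$ to depth $ps<s+v(p)$. If $s=\sigma$, it kills an element of depth $s$, while $s+v(p)=ps$. As $ps\le r$, both cases give a contradiction.
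\end{proof}

\begin{remark}\label{rmk:Tsai}
Let $s>r$. The right side of \eqref{eq:main} restricts to an element of $\cD_s(\fg_{>-s})$. By \ref{D2}, $\Theta_\pi$ is therefore a linear combination of nilpotent $\hat\mu_{\cO}\circ\lambda$ on $G_{>r}$. Evaluating at Moy-Prasad types gives \eqref{eq:Tsai}, and the coefficients are rational by the same triangularity as in \eqref{eq:coef}. For representations of finite length, all our formulas can be summed over the composition factors.
\end{remark}

\begin{remark}\label{rmk:p}
Theorem \ref{thm:orbit}(2) is false for $G=\mathrm{SL}_2(\Q_2)$, where $\sigma=1$. Let $\omega$ be the quadratic character attached to $\Q_2(\sqrt2)$. Its principal series is a sum $\pi^+\oplus\pi^-$ of two $\mathrm{GL}_2(\Q_2)$-conjugate representations. Suppose that $\pi^+$ has an expansion with semisimple part $\Gamma$ on the whole domain of the exponential.

If $\Gamma\ne0$ is split, its orbit is stable under $\mathrm{GL}_2(\Q_2)$, so $\pi^+$ and $\pi^-$ have the same germ at $1$. This contradicts \cite{Var14}, as they are generic for different Whittaker data. If $\Gamma\neq0$ is elliptic, the zero orbit has non-zero coefficient in the Shalika expansion of its orbital integral. But it has coefficient zero in the local character expansion of $\pi^+\oplus\pi^-$, and hence in that of $\pi^+$.

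Finally let $\Gamma=0$, and put $f(y)=|y|\,(\Theta_{\pi^+}+\Theta_{\pi^-})(\operatorname{diag}(\exp y,\exp(-y)))$ for $0\ne y\in4\Z_2$. By homogeneity, $f(y)=\alpha(y)+\beta|y|$ with $\beta$ constant and $\alpha(4y)=\alpha(y)$. But $f(y)$ is a non-zero multiple of $\omega(\exp y)$, so $f(64)=f(16)=-f(4)\neq0$, which is impossible.

We have not determined the weakest condition on $p$ under which the two theorems hold.
\end{remark}

\end{document}
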